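\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pd}{P_{\partial(\sigma_{d+1})}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title[Laplacian polytopes]{Real-rootedness and quadratic triangulations for Laplacian polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
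Juhnke-Kubitzke and K\"ohne showed that the $d$-th Laplacian polytope of the boundary of a $(d+1)$-simplex has a regular unimodular triangulation, and that its $h^*$-polynomial is real-rooted for odd $d$. They conjectured real-rootedness for even $d$. We prove this conjecture, show that all roots are simple, and interpret the coefficients combinatorially. More generally, the $k$-th Laplacian polytope of every simplicial complex with at most $k+2$ vertices has a real-rooted $h^*$-polynomial and a regular unimodular \emph{flag} triangulation. For every $k$, both statements fail with $k+3$ vertices. Among orientable pseudomanifolds of dimension at least two, the existence of a unimodular flag triangulation of the top Laplacian polytope characterizes boundaries of simplices.
\end{abstract}

\maketitle

\section{Introduction}
Many well-studied lattice polytopes are spanned by the columns of a matrix attached to a graph. For the graph Laplacian one obtains the \emph{Laplacian simplices} of Braun and Meyer \cite{BM} (see also \cite{BHMT,MP}). Juhnke-Kubitzke and K\"ohne \cite{JK} carried this construction over to higher dimensions: the \emph{$k$-th Laplacian polytope} $P_\Delta^{(k)}$ of a simplicial complex $\Delta$ with ordered vertices is spanned by the columns of $\Lc_k(\Delta)=\partial_{k+1}\partial_{k+1}^\intercal+\partial_k^\intercal\partial_k$.

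The main results of \cite{JK} concern the boundary $\partial(\sigma_{d+1})$ of the $(d+1)$-simplex and the polytope $\Pd\coloneqq P^{(d)}_{\partial(\sigma_{d+1})}$. They state that $\Pd$ has a regular unimodular triangulation and a unimodal $h^*$-vector, and that its $h^*$-polynomial is real-rooted if $d$ is odd. Real-rootedness for even $d$ was checked for $d\le 10$ and left as \cite[Conjecture 7.5]{JK}. General theorems do not apply directly. Unimodality holds for Gorenstein polytopes with the integer decomposition property (IDP) \cite{APPS}, but $\Pd$ is not Gorenstein for $d\geq1$, and Ferroni \cite{Ferroni} recently showed that IDP alone does not suffice.

We strengthen both results of \cite{JK} and extend them to the largest possible number of vertices. A triangulation is called \emph{quadratic} if it is regular, unimodular and flag.

\begin{thmx}\label{A}
Let $\Delta$ be a simplicial complex and $0\le k\le\dim\Delta$. If $\Delta$ has at most $k+2$ vertices, then $P^{(k)}_\Delta$ has a quadratic triangulation, for every ordering of the vertices. In particular, $\Pd$ has one for every $d\ge0$.
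\end{thmx}

Thus the toric ideals of these polytopes have squarefree quadratic initial ideals, and their Ehrhart rings are Koszul (see \cite{HPPS}). For odd $d$, the triangulation of $\Pd$ in \cite{JK} is a join of edgewise subdivisions and is therefore already flag. For even $d$, and for the other complexes, we use a different construction, which folds the polytope onto a union of faces of a polytope that is easy to triangulate.

Our second theorem settles \cite[Conjecture 7.5]{JK}, and its last part solves \cite[Problem 7.4]{JK}.

\begin{thmx}\label{B}
\begin{itemize}
\item[(a)] Under the assumptions of Theorem \ref{A}, the polynomial $h^*(P_\Delta^{(k)};t)$ is real-rooted.
\item[(b)] For every $d\ge1$, the polynomial $h^*(t)=h^*(\Pd;t)$ has degree $d$ and $d$ distinct negative roots. If $d$ is even, they strictly interlace the roots of $t^dh^*(1/t)$, and
\[
h_0^*<h_d^*<h_1^*<h_{d-1}^*<\dots<h^*_{d/2}.
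\]
\item[(c)] Let $d\geq 1$ and $n=d+2$. Then $h_i^*(\Pd)$ is the number of words $w\in\{0,\dots,n-1\}^n$ with
\[
w_1+w_2+\dots+w_n=in,\qquad w_1-w_2+w_3-\dots\equiv0\pmod n,
\]
where for even $n$ we also require $w_n<n/2$.
\end{itemize}
\end{thmx}

For even $d$, the key observation is that $\Pd$ is the second dilation of a free sum of two reflexive simplices. The third theorem shows where these phenomena end.

\begin{thmx}\label{C}
\begin{itemize}
\item[(a)] For every $k\ge0$ there is a complex $\Delta$ with $k+3$ vertices such that $P^{(k)}_\Delta$ has no unimodular flag triangulation and $h^*(P^{(k)}_\Delta;t)$ is not real-rooted. For $k\ge2$ one can take $\Delta$ pure of dimension $k$, with $h^*(P^{(k)}_\Delta;t)=1+(k-1)(k+2)t^2$.
\item[(b)] Let $\Delta$ be an orientable pseudomanifold of dimension $d\ge2$, with any ordering of its vertices. Then $P^{(d)}_\Delta$ has a unimodular flag triangulation if and only if $\Delta$ is the boundary of a simplex.
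\item[(c)] Let $\Delta$ be the boundary of the $(d+1)$-dimensional cross-polytope, $d\ge2$, with antipodal vertices numbered consecutively. Then $P^{(d)}_\Delta$ is not IDP and its $h^*$-polynomial is not real-rooted.
\end{itemize}
\end{thmx}

Section \ref{sec:pre} fixes notation and recalls standard facts. In Section \ref{sec:model} we describe the polytopes of Theorem \ref{A} in terms of three parameters. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:main}, and Theorem \ref{C} in Section \ref{sec:sharp}. Section \ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:pre}
General references for this section are \cite{BR,DRS,HPPS}. For $x\in\R^p$ we write $|x|=x_1+\dots+x_p$; this number may be negative. Inequalities between vectors are meant coordinatewise. We set $x_i^+=\max(x_i,0)$, $x_i^-=\max(-x_i,0)$ and $s(x)=\max_i x_i^-$. The all-ones vector is $\one$, the unit vectors are $\mathbf e_i$, and $0\in\N$.

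\subsection{Simplicial complexes and Laplacian matrices}
Let $\Delta$ be a simplicial complex on $[n]=\{1,\dots,n\}$. The columns of the boundary matrix $\partial_k$ are indexed by the $k$-faces. The column of $F=\{j_1<\dots<j_{k+1}\}$ has the entry $(-1)^{i-1}$ in row $F\setminus\{j_i\}$ and zeros elsewhere. As in \cite{JK}, we put $\partial_0=0$.

If $d=\dim\Delta\ge1$, then $\Lc_d(\Delta)=\partial_d^\intercal\partial_d$ has diagonal entries $d+1$. Two $d$-faces $F,F'$ are \emph{adjacent} if they share $d$ vertices. If $F\cap F'$ then omits the $i$-th vertex of $F$ and the $i'$-th vertex of $F'$, the corresponding entry is $(-1)^{i+i'}$. All other entries vanish.

A \emph{pseudomanifold} is a pure $d$-dimensional complex in which every $(d-1)$-face lies in exactly two facets and whose \emph{dual graph}, the adjacency graph of the facets, is connected. It is \emph{orientable} if $\partial_d\epsilon=0$ for some vector $\epsilon$ with entries $\pm1$.

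\subsection{Lattice polytopes}
Unimodularity and normalized volume always refer to the lattice points in the affine hull. We write $P\cong Q$ for unimodular equivalence. The $h^*$-polynomial of a lattice polytope $P\subseteq\R^N$ is defined by
\[
\sum_{k\ge0}\#(kP\cap\Z^N)\,t^k=\frac{h^*(P;t)}{(1-t)^{\dim P+1}}.
\]
Its coefficients are nonnegative integers whose sum is the normalized volume. Moreover, $h_0^*=1$, $h_1^*=\#(P\cap\Z^N)-\dim P-1$, and $h^*_{\dim P}$ counts the lattice points in the relative interior. For a simplex, $h_i^*$ counts the lattice points of height $i$ in the fundamental parallelepiped. We call $P$ \emph{IDP} if, for all $k\geq1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$. This holds if $P$ has a unimodular triangulation.

A triangulation is \emph{flag} if each \emph{clique}, that is, each set of pairwise adjacent vertices, spans a simplex. The restriction of a quadratic triangulation to a face is quadratic. Stellar subdivision at an interior point of an edge preserves regularity and flagness. We also need regular refinements \cite[Section 2.3]{DRS}.

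\begin{lem}\label{refine}
Let $\omega$ be a convex piecewise affine function on a lattice polytope $P$ whose domains of linearity are lattice polytopes, and let $\eta$ be a real function on the lattice points of $P$. For small $\varepsilon>0$, the heights $\omega+\varepsilon\eta$ induce the subdivision in which each domain of linearity is subdivided according to $\eta$.
\end{lem}

\section{Laplacian polytopes of complexes with few vertices}\label{sec:model}
In this section we reduce Theorems \ref{A} and \ref{B} to statements about one explicit family. Fix $n\ge3$. For $p,q\ge1$ let
\begin{align*}
S_p&=\conv(n\mathbf e_i-2\cdot\one: i\in[p])=\{x\in\R^p: x\ge-2\cdot\one,\ |x|=n-2p\},\\
R_{p,q}&=\conv\big(S_p\times\{0\}\,\cup\,\{0\}\times S_q\big)\subseteq\R^p\times\R^q,
\end{align*}
and put $R_{p,0}=S_p$. Note that $S_p$ is the $n$-th dilation of a unimodular simplex, up to translation.

\begin{prop}\label{model}
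Let $d\ge1$, $n=d+2$, and let $\Delta$ be a $d$-dimensional complex on $[n]$ whose $d$-faces are the sets $[n]\setminus\{i\}$ with $i\in I$. Let $p\ge q$ be the sizes of the two parity classes of $I$. Then $P^{(d)}_\Delta\cong R_{p,q}$.
\end{prop}
\begin{proof}
For $i<j$, the vertex $j$ has position $j-1$ in $[n]\setminus\{i\}$, and $i$ has position $i$ in $[n]\setminus\{j\}$. Hence $\Lc_d(\Delta)$ has off-diagonal entries $(-1)^{i+j-1}$ (compare \cite[Theorem 3.2]{JK}). Subtract $\one$ from every column. The entry in position $(i,j)$ becomes $n-2$ if $i=j$, it becomes $-2$ if $i\ne j$ have the same parity, and it becomes $0$ otherwise. After sorting the indices by parity, the columns are the points that span $R_{p,q}$.
\end{proof}

The other cases of Theorem \ref{A} are degenerate. If $k=0$ or $\Delta$ has $k+1$ vertices, then $P_\Delta^{(k)}$ is a point or a segment, and there is nothing to prove. If $k\ge1$ and $\Delta$ is the full simplex on $n=k+2$ vertices, then $\Lc_k(\Delta)$ is $n$ times the identity matrix, so $P^{(k)}_\Delta\cong S_n$. It therefore suffices to treat the simplices $S_p$ and the polytopes
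\[
R=R_{p,q}\quad\text{with}\quad 1\le q\le p\le\lceil n/2\rceil,\quad q\le\lfloor n/2\rfloor.
\]
For the latter we use the notation
\[
a=n-2p\ge-1,\qquad b=n-2q\ge0,\qquad g=\gcd(a,b).
\]
Here $g=0$ occurs exactly for $\Pd$ with $d$ even. For $\Pd$ with $d$ odd we have $(a,b,g)=(-1,1,1)$.

\begin{lem}\label{ineq}
Let $k\in\N$. Then $(x,y)\in kR$ if and only if there is $\alpha\in\R$ with
\begin{equation}\label{eq:R}
|x|=a\alpha,\quad x\ge-2\alpha\one,\qquad |y|=b(k-\alpha),\quad y\ge-2(k-\alpha)\one.
\end{equation}
For any $k\in\Z$, these conditions force $0\le\alpha\le k$.
\end{lem}
\begin{proof}
Summing the inequalities for $x$ gives $n\alpha\ge0$, and those for $y$ give $n(k-\alpha)\ge0$. The conditions then say that $x\in\alpha S_p$ and $y\in(k-\alpha)S_q$.
\end{proof}

\section{Quadratic triangulations and $h^*$-vectors}\label{sec:main}
The two subsections prove Theorems \ref{A} and \ref{B}, respectively, and are independent of each other.

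\subsection{Triangulations through folding}
Let $\ell$ be an affine function with integer coefficients that is nonnegative on a lattice polytope $P$. The polytope
\[
P^\ell=\{(v,z):v\in P,\ 0\le z\le\ell(v)\}
\]
is called a \emph{chimney} over $P$. The next lemma is known \cite{DHZ,HPPS,BDGM}. We include its short proof.

\begin{lem}\label{chimney}
If $P$ has a quadratic triangulation $\Tc$, then $P^\ell$ has one as well.
\end{lem}
\begin{proof}
We may assume that $\ell$ does not vanish identically on $P$. The polytopes $\sigma^\ell$, for maximal $\sigma\in\Tc$, are the maximal cells of a regular subdivision. All lattice points of $\sigma^\ell$ lie above vertices of $\sigma$. Apply Lemma \ref{refine} with generic heights that are strictly convex on each vertical edge. This gives a regular triangulation that uses all lattice points. A maximal simplex in $\sigma^\ell$ has two consecutive lattice points above one vertex of $\sigma$ and one point above each other vertex, so it is unimodular.

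Order the maximal simplices in $\sigma^\ell$ along the vertical line over the barycenter of $\sigma$. The upper facet of each is the lower facet of the next, and it arises from its own lower facet by raising one vertex. Hence the simplices containing a given lattice point form an interval in this order. A clique projects to a clique of $\Tc$ and so lies in some $\sigma^\ell$. The intervals of its members meet pairwise, so they have a common element. This proves flagness.
\end{proof}

Our chimneys will be built over the polytope
\[
B_g=\{(g\alpha,s,s'):0\le\alpha\le1,\ 0\le s\le2\alpha,\ 0\le s'\le2-2\alpha\}.
\]

\begin{lem}\label{base}
For every $g\in\N$, the polytope $B_g$ has a quadratic triangulation.
\end{lem}
\begin{proof}
Let $O_i=(i,0,0)$, $U=(0,0,2)$ and $V=(g,2,0)$, so that $B_g=\conv(O_0,O_g,U,V)$. For $g\ge1$, stellar subdivision at $O_1,\dots,O_{g-1}$ produces the tetrahedra $\conv(O_i,O_{i+1},U,V)$, each of normalized volume $4$. For $g=0$ we start with the triangle $\conv(O_0,U,V)$, also of normalized volume $4$.

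If $g$ is even, bisect the edge $UV$. Then, for either parity of $g$, bisect $UO_i$ for all even $i$ and $VO_i$ for all $i\equiv g\pmod 2$. All these midpoints are lattice points, and each initial simplex is cut into four pieces. The pieces are therefore unimodular. Only stellar subdivisions of edges were used, so the result is regular and flag.
\end{proof}

For a possibly empty sequence $\pi=(i_1,\dots,i_l)$ of distinct elements of $[p]$, let
\[
K_\pi=\{x\in\R^p: x_{i_1}\le\dots\le x_{i_l}\le0,\ \ x_i\ge0\text{ for }i\notin\pi\}.
\]
These cones cover $\R^p$. (They are the maximal cones of the stellahedral fan.) We need two of their properties.

\begin{lem}\label{fan}
\begin{itemize}
\item[(i)] There are linear functions $\ell_\pi$ such that $K_\pi$ is the set on which $\ell_\pi$ equals $\omega_p\coloneqq\max_\rho\ell_\rho$.
\item[(ii)] If any two members of a finite set $X\subseteq\R^p$ lie in a common cone $K_\pi$, then all of $X$ does.
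\end{itemize}
\end{lem}
\begin{proof}
(i) Let $\ell_\pi(x)=-\sum_{h=1}^l(p+1-h)x_{i_h}$, and let $c_1\ge\dots\ge c_p$ be the entries of $x^-$ in decreasing order. The weights $p+1-h$ are positive and strictly decreasing, so
\[
\ell_\pi(x)\le\sum_{h=1}^l(p+1-h)x^-_{i_h}\le\sum_{h=1}^p(p+1-h)c_h,
\]
with equality throughout exactly if $x\in K_\pi$.

(ii) Let $\bar x$ be the sum of the members of $X$, and let $\pi$ list the positions of the negative entries of $\bar x$ by weakly increasing value. For $x,\tilde x\in X$ and all $i,h$ we have
\[
x_i\tilde x_i\ge0\qquad\text{and}\qquad(x_i^--x_h^-)(\tilde x_i^--\tilde x_h^-)\ge0.
\]
By the first inequality, each $x\in X$ is nonpositive on $\pi$ and nonnegative elsewhere, and $\bar x^-=\sum_{x\in X}x^-$. By the second, $x_i^-<x_h^-$ for a single $x\in X$ forces $\bar x_i^-<\bar x_h^-$. Hence $X\subseteq K_\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
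We use the following observation. If $\ell\ge0$ is as above, then
\begin{equation}\label{eq:fibre}
\{(v,z)\in P\times\R^p: z\ge0,\ |z|=\ell(v)\}
\end{equation}
is equivalent to an iterated chimney over $P$. Indeed, after eliminating $z_p$ it is given by $0\le z_i\le\ell(v)-z_1-\dots-z_{i-1}$ for $i<p$. Taking for $P$ a point settles the case of $S_p$. We turn to $R$.

Suppose first that $a=-1$. In \eqref{eq:R} with $k=1$ we then have $\alpha=-|x|$. The integral substitution $u=x+2\alpha\one$, $v=y+2(1-\alpha)\one$ gives
\[
R\cong\{(\alpha,u,v):0\le\alpha\le1,\ u,v\ge0,\ |u|=n\alpha,\ |v|=n(1-\alpha)\}.
\]
This arises from $[0,1]$ by applying \eqref{eq:fibre} twice, and Lemma \ref{chimney} applies.

Now let $a\ge0$. Write $a=ga'$ and $b=gb'$, with $a'=b'=0$ if $g=0$. Choose integers $\lambda,\mu$ with $g=\lambda a+\mu b$. On $R$ we have $g\alpha=\lambda|x|+\mu(b-|y|)$, so we may add $j=g\alpha$ as an integral coordinate. Lemma \ref{ineq} yields
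\[
R\cong\widetilde R=\{(j,x,y):(j,s(x),s(y))\in B_g,\ |x|=a'j,\ |y|=b'(g-j)\}.
\]

\emph{Step 1: the target of the folding.} Let $T$ be the set of all $(j,c,c',z,z')$ with $c,z\in\R^p$ and $c',z'\in\R^q$ such that
\begin{gather*}
(j,c_1,c_1')\in B_g,\qquad c_1\ge\dots\ge c_p\ge0,\qquad c'_1\ge\dots\ge c'_q\ge0,\\
z,z'\ge0,\qquad |z|=|c|+a'j,\qquad |z'|=|c'|+b'(g-j).
\end{gather*}
The first line describes an iterated chimney over $B_g$. Since $a',b'\ge0$ and $0\le j\le g$, the second line amounts to applying \eqref{eq:fibre} twice. By Lemmas \ref{chimney} and \ref{base}, $T$ has a quadratic triangulation $\Tc$. Let $\eta$ be a height function on the lattice points of $T$ that induces it.

\emph{Step 2: the folding map.} Define $\Psi\colon\widetilde R\to T$ by $\Psi(j,x,y)=(j,c,c',x^+,y^+)$, where $c$ and $c'$ are the decreasing rearrangements of $x^-$ and $y^-$. Consider a nonempty \emph{cell}
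\[
C=\widetilde R\cap(\R\times K_\pi\times K_{\pi'}),\qquad\pi=(i_1,\dots,i_l).
\]
On $C$, the map $\Psi$ is linear with integer coefficients. It sends $C$ into the face of $T$ defined by $c_h=0$ for $h>l$ and $z_i=0$ for $i\in\pi$, together with the analogous equations for $\pi'$. On this face it has an integral linear inverse with values in $C$, given by $x_{i_h}=-c_h$ for $h\le l$ and $x_i=z_i$ for $i\notin\pi$, and likewise for $y$. Thus every cell is a lattice polytope, and $\Psi$ restricts to a unimodular equivalence between it and a face of $T$.

\emph{Step 3: pulling back $\Tc$.} By Lemma \ref{fan}(i), the cells belong to the regular subdivision of $\widetilde R$ induced by $\omega=\omega_p(x)+\omega_q(y)$, and they cover $\widetilde R$. By Lemma \ref{refine}, the heights $\omega+\varepsilon\,\eta\circ\Psi$ induce a regular subdivision that restricts on each cell to a copy of the triangulation of the corresponding face of $T$. It is therefore a regular unimodular triangulation, and it is flag on each cell.

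Let $W$ be a clique. Any two of its members lie in a common cell. Lemma \ref{fan}(ii), applied to their $x$- and $y$-components, shows that $W$ lies in a single cell. The edges between members of $W$ lie in that cell as well, so $W$ spans a simplex.
\end{proof}

\subsection{Real-rootedness}
For $r\ge2$, $p\ge1$ and $c\in\Z$ consider the Laurent polynomial
\begin{align*}
E^r_{p,c}(t)&=\sum_{k\in\Z}\#\{w\in\{0,\dots,r-1\}^p:|w|=rk-c\}\,t^k\\
&=(1-t)^p\sum_{k\in\Z}\#\{u\in\N^p:|u|=rk-c\}\,t^k.
\end{align*}
The second expression follows by reducing $u$ modulo $r$. In particular, $h^*(S_p;t)=E^n_{p,0}(t)$. We have $E^r_{p,c}(1)=r^{p-1}$, and $\deg E^r_{p,0}=p-1$ for $p\le r$. Furthermore,
\begin{equation}\label{eq:rec}
E^r_{1,c}=t^{\lceil c/r\rceil},\qquad E^r_{p,c+r}=tE^r_{p,c},\qquad E^r_{p+1,c}=\sum_{i=0}^{r-1}E^r_{p,c+i}.
\end{equation}
We first express the $h^*$-polynomial of $R$ in these terms.

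\begin{theorem}\label{formula}
\begin{itemize}
\item[(i)] If $g>0$, let $\kappa_j=aj/g+p\lfloor2j/g\rfloor$ and $\kappa'_j=bj/g+q\lceil2j/g\rceil$. Then
\[
h^*(R;t)=\sum_{j=0}^{g-1}E^n_{p,-\kappa_j}(t)\,E^n_{q,\kappa_j'}(t).
\]
In particular, $R$ has normalized volume $g\,n^{p+q-2}$.
\item[(ii)] If $g=0$, let $n=d+2=2m$ and
\[
F(z)=\sum_iF_iz^i=(1+z)^{d+1}E^m_{m,0}(z)^2.
\]
Then $h_i^*(R)=F_{2i}$ for all $i$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) For a lattice point $(x,y)\in kR$, the number $\alpha$ in \eqref{eq:R} is unique, and $g\alpha\in\Z$ because $a\alpha,b\alpha\in\Z$. Write $\alpha=A+j/g$ with $A\in\Z$ and $0\le j<g$, and put $B=k-A$. Let
\[
u=x+\lfloor2\alpha\rfloor\one,\qquad v=y+\lfloor2(k-\alpha)\rfloor\one.
\]
For integer vectors, \eqref{eq:R} is equivalent to
\[
u\in\N^p,\quad|u|=nA+\kappa_j,\qquad v\in\N^q,\quad|v|=nB-\kappa'_j.
\]
By Lemma \ref{ineq} there are no solutions with $A+B<0$. Summing $t^{A+B}$ over all solutions with $A,B\in\Z$ and $0\le j<g$, we find that the Ehrhart series is the claimed sum divided by $(1-t)^{p+q}$. The sum has the value $g\,n^{p+q-2}\ne0$ at $t=1$, so it is the $h^*$-polynomial.

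(ii) Here $p=q=m$, and by Lemma \ref{ineq}, $(x,y)\in kR$ if and only if $|x|=|y|=0$ and $s(x)+s(y)\le2k$. Adding $i\one$ identifies the vectors $x\in\Z^m$ satisfying $|x|=0$ and $s(x)\le i$ with the vectors $u\in\N^m$ satisfying $|u|=mi$. Hence
\[
\sum_{x\in\Z^m,\ |x|=0}z^{s(x)}=\frac{E^m_{m,0}(z)}{(1-z)^{m-1}}.
\]
The number of lattice points of $kR$ is thus the coefficient of $z^{2k}$ in
\[
\frac{E^m_{m,0}(z)^2}{(1-z)^{2m-1}}=\frac{F(z)}{(1-z^2)^{d+1}}.
\]
Taking even parts proves the claim.
\end{proof}

\begin{rem}
In case (ii), $\frac12R$ is the free sum of two copies of the reflexive simplex $\frac12S_m$. It is equivalent to the interior polytope of \cite{JK}, and the computation above is an instance of Braun's product formula \cite{Braun}, followed by a dilation. For $d=4$ we get $F=(1+z)^5(1+7z+z^2)^2$ and $h^*=(1,131,726,419,19)$, as in \cite[Table 1]{JK}. For $d=8$ we get $h_3^*=16864069$; the leading digit is missing in that table.
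\end{rem}

The polynomials $E^r_{p,c}$ are known to interlace, by work of Fisk \cite{Fisk} and Jochemko \cite{Jochemko}. The following form of this fact is convenient for us.

\begin{lem}\label{arg}
Let $t\neq0$ be a complex number with argument $\theta\in(0,\pi)$. Then the numbers $E^r_{p,c}(t)$ are nonzero, and their arguments $\varphi_p(c)\in\R$ can be chosen so that
\[
\varphi_p(c)\le\varphi_p(c+1)\quad\text{and}\quad\varphi_p(c+r)=\varphi_p(c)+\theta\qquad\text{for all }c\in\Z.
\]
In particular, $E^r_{p,0}$ is real-rooted.
\end{lem}
\begin{proof}
If nonzero complex numbers have arguments in an interval of length less than $\pi$, then their sum is nonzero and has an argument in that interval. Put $\varphi_1(c)=\lceil c/r\rceil\theta$. Given $\varphi_p$, \eqref{eq:rec} shows that $E^r_{p+1,c}(t)$ is nonzero and has an argument $\varphi_{p+1}(c)\in[\varphi_p(c),\varphi_p(c+r-1)]$. This choice satisfies the second condition. The sums for $E^r_{p+1,c}$ and $E^r_{p+1,c+1}$ have the common part $E^r_{p,c+1}+\dots+E^r_{p,c+r-1}$. Adding $E^r_{p,c}$ to this part cannot increase its argument, and adding $E^r_{p,c+r}$ cannot decrease it. This gives the first condition.
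\end{proof}

For the simplicity of the roots when $d$ is odd, we also use the strict version \cite[Proposition 3.4]{Jochemko}: $E^r_{p,0}$ has only simple negative roots, and for $0<i<r$ the polynomial $E^r_{p,-i}$ is real-rooted and strictly interlaces $E^r_{p,0}$, the largest root belonging to $E^r_{p,0}$.

Two further ideas in the next proof are classical. One is to sum products of two interlacing sequences in opposite orders (see \cite{Branden}). The other is the Hermite--Biehler argument; see \cite{Zhang,Liu} for general results on real-rootedness under dilation.

\begin{proof}[Proof of Theorem \ref{B}]
We begin with (b). Let $d$ be even, and use the notation of Theorem \ref{formula}(ii). The polynomial $E^m_{m,0}$ has degree $m-1$ and constant term $1$. It is palindromic, by the involution $w\mapsto(m-1)\one-w$, and it is real-rooted by Lemma \ref{arg}. Hence $F$ is palindromic of degree $2d+1$, and
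\[
F(z)=\prod_{i=1}^{2d+1}(1+\rho_iz)\qquad\text{with all }\rho_i>0.
\]
By symmetry, $F_{2i+1}=F_{2d-2i}=h^*_{d-i}$. With $\bar h(t)=t^dh^*(1/t)$ we therefore have
\[
F(\mathrm iy)=h^*(-y^2)+\mathrm iy\,\bar h(-y^2).
\]
As $y$ runs through $(0,\infty)$, the argument $\sum_i\arctan(\rho_iy)$ of $F(\mathrm iy)$ increases strictly from $0$ to $(2d+1)\pi/2$. It passes alternately through $d$ odd and $d$ even multiples of $\pi/2$. The former give $d$ distinct negative roots of $h^*$, and the latter give $d$ roots of $\bar h$ that alternate with them. Both polynomials have degree $d$, so these are all their roots.

By Newton's inequalities the ratios $F_{i+1}/F_i$ decrease strictly, and $F_{d+1}=F_d$. Thus $F_0<F_1<\dots<F_d$, which is the asserted chain of inequalities.

Let $d$ be odd. By Theorem \ref{formula}(i), $h^*=E^n_{q+1,0}E^n_{q,0}$ with $q=(d+1)/2$, as was already shown in \cite{JK}. This product has degree $d$, and each factor has simple negative roots. At the $j$-th largest root $t_0$ of $E^n_{q,0}$, all $E^n_{q,-i}$ with $0<i<n$ have the sign $(-1)^{j-1}$, by strict interlacing. So \eqref{eq:rec} gives
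\[
E^n_{q+1,0}(t_0)=t_0\sum_{i=1}^{n-1}E^n_{q,-i}(t_0)\ne0,
\]
and the two factors have no common root.

(a) The simplices $S_p$ are covered by Lemma \ref{arg}, and the case $g=0$ by (b). Let $g>0$. The sequences $(\kappa_j)$ and $(\kappa'_j)$, $0\le j<g$, are weakly increasing with values in $[0,n]$. (If $a=-1$, then $g=1$ and both consist of a single zero.) Let $t$ have argument $\theta\in(0,\pi)$, and apply Lemma \ref{arg} with $r=n$. The $j$-th summand in Theorem \ref{formula}(i) is nonzero at $t$ and has the argument
\[
\psi_j=\varphi_p(-\kappa_j)+\varphi_q(\kappa'_j).
\]
For $i<j$, the difference $\psi_j-\psi_i$ is the sum of a number in $[-\theta,0]$ and a number in $[0,\theta]$. Hence all $\psi_j$ lie in an interval of length $\theta<\pi$, and $h^*(R;t)\ne0$. Since the coefficients are real, all roots are real.

(c) Let $\Sigma_1$ and $\Sigma_2$ be the sums of the letters of $w$ in odd and in even positions. For odd $n$, the coefficient of $t^i$ in $E^n_{q+1,0}E^n_{q,0}$ counts the words with $\Sigma_1+\Sigma_2=in$ and $n\mid\Sigma_1$.

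For $n=2m$, write $w_j=w_j'+m\delta_j$ with $0\le w'_j<m$ and $\delta_j\in\{0,1\}$. Let $E^m_{m,0}(z)^2$ record $w'$, let $(1+z)^{n-1}$ record $\delta_1,\dots,\delta_{n-1}$, and set $\delta_n=0$. Then $F_{2i}$ counts the words with $w_n<m$, $\Sigma_1+\Sigma_2=in$ and $m\mid\Sigma_1$.

In both cases $\Sigma_1-\Sigma_2\equiv2\Sigma_1\pmod n$, so the divisibility condition is the congruence in the statement.
\end{proof}

\section{Complexes with more vertices}\label{sec:sharp}
In this section we prove Theorem \ref{C}. Call a segment \emph{primitive} if its endpoints are its only lattice points. The following simple obstruction will be used twice.

\begin{lem}\label{obstruction}
Suppose that any two vertices of a lattice polytope $P$ are joined by a primitive edge of $P$. If $P$ has a unimodular flag triangulation, then $P$ is a unimodular simplex.
\end{lem}
\begin{proof}
A primitive edge of $P$ belongs to every lattice triangulation. So the vertices of $P$ form a clique, and $P$ is itself a simplex of the triangulation.
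\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(a)]
Let $k\ge2$ and $r=k+1$, and let $\Delta$ have the four facets $[k+3]\setminus\{i,i+1\}$, $1\le i\le4$. Then
\[
\Lc_k(\Delta)=\begin{pmatrix}r&1&0&0\\1&r&1&0\\0&1&r&1\\0&0&1&r\end{pmatrix}.
\]
The two outer columns have coordinate sum $r+1$, and the two inner ones have sum $r+2$. Every lattice point of $P^{(k)}_\Delta$ therefore lies on the segment between the outer or between the inner columns. Both are primitive, so the four columns are the only lattice points.

The determinant is $(r^2+r-1)(r^2-r-1)$, and the columns lie in the hyperplane
\[
rx_1+(r-1)x_2+(r-1)x_3+rx_4=r^2+r-1,
\]
whose normal vector is primitive. Hence $P^{(k)}_\Delta$ is a tetrahedron of normalized volume $r^2-r-1>1$, and it has no unimodular triangulation. From $h_1^*=h_3^*=0$ we obtain $h_2^*=r^2-r-2=(k-1)(k+2)$.

For $k=0$ take the path on three vertices. For $k=1$ take the complex with facets $123$ and $24$, and list its edges as $12,13,23,24$. The Laplacian matrices are
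\[
\begin{pmatrix}1&-1&0\\-1&2&-1\\0&-1&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}3&0&0&-1\\0&3&0&0\\0&0&3&1\\-1&0&1&2\end{pmatrix}.
\]
Both polytopes are simplices with primitive edges and normalized volume $3$. For the second, note that the determinant is $36$ and that the columns satisfy $7x_1+4x_2+x_3+9x_4=12$. By Lemma \ref{obstruction}, neither has a unimodular flag triangulation. In both cases the barycenter of the first three columns is a lattice point. So the three lattice points of the fundamental parallelepiped have heights $0,1,2$, and $h^*=1+t+t^2$.
\end{proof}

For part (b) we need a combinatorial lemma.

\begin{lem}\label{twins}
Let $\Delta$ be a pseudomanifold of dimension $d\ge2$ that is not the boundary of a simplex. For any two facets $F\neq F'$, there is a third facet that is adjacent to $F$ but not to $F'$.
\end{lem}
\begin{proof}
Suppose that every neighbor of $F$ other than $F'$ is adjacent to $F'$. Such a neighbor exists, so $\#(F\setminus F')\le2$ and hence $F\cap F'\ne\emptyset$. For $v\in F\cap F'$ let $H_v\ne F$ be the other facet containing $F\setminus\{v\}$. It differs from $F'$, so it is adjacent to $F'$ and $\#(H_v\setminus F')=1$. Since $F\setminus F'\subseteq H_v\setminus F'$, the set $F\cup F'$ has $d+2$ elements and $H_v=(F\cup F')\setminus\{v\}$. Thus all $(d+1)$-subsets of $F\cup F'$ are facets. They form a connected component of the dual graph, so $\Delta$ is the boundary of a simplex, a contradiction.
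\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
One direction is Theorem \ref{A}. For the other, let $\Delta$ have $N$ facets and dual graph $G$, and assume that it is not the boundary of a simplex. The graph $G$ is $(d+1)$-regular and, by Lemma \ref{twins}, not complete. Hence $N\ge d+3\ge5$.

Let $L=\Lc_d(\Delta)$, let $\epsilon\in\{\pm1\}^N$ satisfy $\partial_d\epsilon=0$, and put $D=\operatorname{diag}(\epsilon)$. The nonzero entries of each row of $\partial_dD$ are one $1$ and one $-1$. So $DLD$ is the graph Laplacian of $G$, and $\ker L=\R\epsilon$. A nonzero affine dependence among the columns of $L$ is therefore a multiple of $\epsilon$ with coordinate sum zero, and it has $N/2>2$ coefficients of each sign. It follows that all columns are vertices of $P^{(d)}_\Delta$ and that any two of them span an edge. By Lemma \ref{twins}, the difference of two columns has an entry $\pm1$, so these edges are primitive.

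If there were a unimodular flag triangulation, then $P^{(d)}_\Delta$ would be a unimodular $(N-1)$-simplex by Lemma \ref{obstruction}. Its affine hull would be the column space of $L$, and the columns would generate all lattice points in that space. However, the index of the lattice they generate is the greatest common divisor of the minors of $L$ of size $N-1$. By the matrix-tree theorem this is the number of spanning trees of $G$, which exceeds $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(c)]
Let $r=d+1\ge3$, $N=2^r$ and $P=P^{(d)}_\Delta$. A facet contains one element of each pair $\{2i-1,2i\}$, $i\in[r]$, and adjacent facets differ in the same position. Hence $L=\Lc_d(\Delta)$ is the adjacency matrix of the $r$-cube plus $r$ times the identity matrix. Its kernel is spanned by the vector $\epsilon$ with entries $1$ and $-1$ on the two color classes of the cube. As $|\epsilon|=0$, the columns form a circuit and $\dim P=N-2$. Each of the two triangulations of this circuit has $N/2$ maximal simplices, so $P$ has normalized volume at least $4$.

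We claim that the columns are the only lattice points of $P$. Let $x=L\lambda$ be integral, with $\lambda\ge0$ and $|\lambda|=1$. Then $x\geq0$, and its entries sum to $r$ on each color class. If $\lambda_v>0$, then $x_w\ge1$ for the $r$ neighbors $w$ of $v$. On the class opposite to $v$, the vector $x$ is therefore the indicator vector of the neighborhood of $v$. Distinct vertices of the $r$-cube have distinct neighborhoods, so $\lambda$ has at most one nonzero entry in each class. Choosing a neighbor $w$ of $v$ with $\lambda_w=0$, we get $\lambda_v=x_w=1$. This proves the claim, and it follows that $h_1^*=1$.

If $h^*(P;t)=\prod_i(1+\rho_it)$ with all $\rho_i>0$, then $\sum_i\rho_i=1$. This gives $h^*(P;1)\le\exp(1)<4$, a contradiction. So $h^*(P;t)$ is not real-rooted.

Finally, let $\chi\in\{\pm1\}^N$ record the first coordinate of the cube. Then $|\chi|=0$ and $L\chi=(2r-2)\chi$, so
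\[
2r\one+\chi=L\Big(\one+\frac{\chi}{2r-2}\Big)
\]
is a lattice point of $NP$. Its preimages under $L$ differ from the displayed one by multiples of $\epsilon$. At two vertices of the same color with different first coordinates, the entries of any preimage differ by $\pm1/(r-1)\notin\Z$. Hence this point is not a sum of columns, and $P$ is not IDP.
\end{proof}

\section{Open problems}\label{sec:open}
Among orientable pseudomanifolds of dimension at least two, Theorem \ref{C}(b) decides when a quadratic triangulation exists. For the other properties, part (c) gives counterexamples in each of these dimensions, but we have no classification.

\begin{problem}
Determine the simplicial $d$-spheres $\Delta$ and the vertex orderings for which $P^{(d)}_\Delta$ is IDP, and those for which its $h^*$-polynomial is real-rooted.
\end{problem}

By Theorem \ref{C}(a), even unimodality can fail for pure $d$-dimensional complexes with $d+3$ vertices. These examples are not spheres.

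\begin{question}
Is $h^*(P^{(d)}_\Delta)$ unimodal for every simplicial $d$-sphere $\Delta$ with $d+3$ vertices?
\end{question}

\end{document}
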